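\documentclass[reqno,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[A variational proof of gradient estimates on convex domains]
{A variational proof of the gradient estimates for perturbed
Ornstein--Uhlenbeck semigroups on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma$ be a non-degenerate centred Gaussian measure on a separable Hilbert
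space $X$, let $U:X\to\R$ be convex and continuous, and let $\Om\subseteq X$ be an
open convex set with negligible boundary. For the semigroup $T_\Om(t)$ of the form
$\int_\Om\gen{\nabla\varphi,\nabla\psi}e^{-U}d\gamma$ we give a short proof of the
estimate
\[
|\nabla T_\Om(t)f|^p\le e^{-p\kappa t}\,T_\Om(t)|\nabla f|^p,\qquad 1\le p<\infty,
\]
of Angiuli, Ferrari and Pallara, without their smoothness assumptions on $U$ and
$\Om$. The optimal rate is $\kappa=1$ for the Malliavin gradient and
$\kappa=\lambda_1^{-1}$ for the Fr\'echet gradient, where $\lambda_1$ is the largest
eigenvalue of the covariance of $\gamma$. The proof uses a single approximation of
the measure and the fact that the resolvent minimises an energy. We also recover the
bound $|\nabla T_\Om(t)f|^p\le K_pt^{-p/2}T_\Om(t)|f|^p$, $p>1$, with an explicit
constant.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns gradient bounds for parabolic Neumann problems in infinitely
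many variables. The model case is the Ornstein--Uhlenbeck semigroup of a Gaussian
measure $\gamma$ on a Hilbert space $X$, whose gradient can be read off Mehler's
formula. No such formula is available once $\gamma$ is multiplied by a weight
$e^{-U}$ and restricted to a domain $\Om$. The semigroup $T_\Om(t)$ is then known
only through the quadratic form
\[
\cE(\varphi,\psi)=\int_\Om\gen{\nabla\varphi,\nabla\psi}\,d\nu,
\qquad \nu=e^{-U}\gamma .
\]
When $U$ and $\Om$ are convex and sufficiently regular, the main result of Angiuli,
Ferrari and Pallara \cite[Theorem 3.1]{AFP} is an estimate of the form
\begin{equation}\label{intro}
|\nabla T_\Om(t)f|^p\le e^{-p\kappa t}\,T_\Om(t)|\nabla f|^p,
\qquad t>0,\ \nu\text{-a.e. in }\Om,
\end{equation}
for $p\in[1,\infty)$ and $f\in D^{1,p}(\Om,\nu)$. Our aim is to prove it by
elementary means.

The value of $\kappa$ needs a comment. In \cite{AFP} it is $\lambda_1^{-1}$, where
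$\lambda_1$ is the largest eigenvalue of the covariance $Q_\infty$ of $\gamma$, and
the gradient is denoted by $D_H$. That paper describes $D_H$ in two inequivalent
ways. By its definition $D_H$ is the Malliavin gradient, so that
$|D_Hf|_H=|Q_\infty^{1/2}Df|$, whereas the formula in \cite[Remark 1.2]{AFP} gives
$|D_Hf|_H=|Df|$. We treat both cases at once. In the second we obtain
\eqref{intro} with $\kappa=\lambda_1^{-1}$, exactly as stated in \cite{AFP}. In the
first we obtain the optimal rate $\kappa=1$. This implies the stated estimate if
$\lambda_1\ge1$; if $\lambda_1<1$, the stated estimate is false for the Malliavin
gradient (Remark \ref{rates}).

For smooth diffusions in finite dimension, inequalities such as \eqref{intro} belong
to the theory of Bakry and \'Emery \cite{BE,BGL}. The difficulty here is to reach a
semigroup for which no smoothness is at hand. In \cite{AFP} this is done by
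combining Moreau--Yosida approximation, a penalisation by the distance from $\Om$,
conditional expectations and mollification. Schauder estimates, maximal Sobolev
regularity and contour integrals are used to control the approximants up to their
second derivatives. For $U=0$, Cappa \cite{Cap} had proved \eqref{intro}, with the
Malliavin gradient and $\kappa=1$. He used the outer approximation of $\Om$ by
smooth cylindrical convex sets due to Lunardi, Miranda and Pallara \cite{LMP},
together with gradient estimates for Neumann problems in unbounded domains of
$\R^N$. For the Fr\'echet gradient there is also a route through optimal transport,
by the results on log-concave measures in \cite{ASZ}, the theory of
$RCD(K,\infty)$ spaces \cite{AGS} and the self-improvement theorem of \cite{Sav}.

We prove instead the inequality
\begin{equation}\label{intro-res}
|\nabla(\alpha-L)^{-1}f|\le(\alpha+\kappa-L)^{-1}|\nabla f|,\qquad\alpha>0,
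\end{equation}
for the generator $L$ of $T_\Om(t)$, and iterate it. The weight and the domain
together form one convex potential, which is a supremum of countably many affine
functions. Smoothing the maximum of the first $n$ of them gives a measure that is
\emph{larger} than $\nu|_\Om$, has a smooth cylindrical density with respect to
$\gamma$, and has almost the same mass. The resolvent minimises the integral of a
non-negative function. Therefore a minimiser for the larger measure is almost a
minimiser for $\nu|_\Om$, and so it is close to the resolvent in the Sobolev norm.
This comparison, formula \eqref{chain} below, is the entire passage to infinite
dimension. It involves no boundary value problem, no bound on second derivatives,
no compactness and no derivative of $U$. What is left is a short computation in
$\R^N$.

The closest earlier argument is that of \cite{LMP,Cap}, from which we take the idea
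of approximating from outside and passing to the limit in the resolvents (see
\cite[Proposition 3.3]{LMP}). The comparison of minimisers is the usual one behind
C\'ea's lemma and the monotone convergence of forms \cite{Sim}. The computation in
$\R^N$ is classical: it combines Kato's inequality, as used in the domination of
semigroups \cite{HSU,Shi}, with the cut-off argument familiar from complete
manifolds \cite{Str}. Integral analogues of \eqref{intro-res} for Dirichlet problems
are in \cite{AMM}, and in the result of Brezis presented in \cite[Appendix 1]{BR}.
Our contribution is to arrange these tools so that the regularity theory becomes
unnecessary. No result of the papers just quoted is used in the proofs.

Section \ref{prelim} fixes the setting. Section \ref{approx} contains the
approximation, and Section \ref{grad} the proof of \eqref{intro}. There we also
deduce the second pointwise estimate of \cite{AFP}.

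\section*{Notations}

Throughout, $X$ is a real separable Hilbert space with inner product
$\gen{\cdot,\cdot}$ and norm $|\cdot|$; the same symbols are used in $\R^N$. We
write $Df$ for the Fr\'echet gradient of $f$ and $z^+=\max\{z,0\}$. The class $\cC$
consists of the functions
\[
f(x)=\tilde f(\gen{x,a_1},\dots,\gen{x,a_N}),\qquad N\in\N,\quad a_1,\dots,a_N\in X,
\]
where $\tilde f\in C^\infty(\R^N)$ is bounded and has bounded gradient. The symbol
$\|\cdot\|_\infty$ denotes the supremum over the whole space. Statements about
\cite{AFP} follow the numbering of its arXiv version of July 2018.

\numberwithin{equation}{section}

\section{Hypotheses and preliminary facts}\label{prelim}

Let $\gamma$ be a centred Gaussian measure on $X$ with covariance $Q_\infty$, and
let $(v_i)$ be an orthonormal basis with $Q_\infty v_i=\lambda_iv_i$ and
$\lambda_1\ge\lambda_2\ge\dots>0$. The Cameron--Martin space is $H=Q_\infty^{1/2}X$,
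with $|h|_H=|Q_\infty^{-1/2}h|$. The following assumptions are in force in the whole
paper.

\begin{hyp}\label{hyp}\mbox{}
\begin{enumerate}[\rm(i)]
\item $U:X\to\R$ is convex and continuous.
\item $\Om\subseteq X$ is non-empty, open and convex, and $\gamma(\partial\Om)=0$.
\item $B$ is a bounded operator on $X$ with $Bv_i=b_iv_i$, $b_i>0$, and $\kappa>0$
satisfies $\kappa\lambda_i\le b_i^2$ for every $i$.
\end{enumerate}
\end{hyp}

Conditions (i) and (ii) are weaker than \cite[Hypotheses 1.3 and 1.6]{AFP}. We set
$\nabla f=BDf$, and (iii) allows the two choices
\begin{equation}\label{cases}
B=Q_\infty^{1/2},\quad\kappa=1,\qquad\text{and}\qquad B=I,\quad\kappa=\lambda_1^{-1}.
\end{equation}
In the first case the Malliavin gradient $D_Hf=Q_\infty Df$ satisfies
$\gen{D_Hf,D_Hg}_H=\gen{\nabla f,\nabla g}$.

Let $\nu=e^{-U}\gamma$ and $\mu=\nu(\cdot\cap\Om)$. These measures are finite, since
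$U$ has a continuous affine minorant. Unless another measure is indicated, $L^p$ and
``a.e.'' refer to $\mu$. The next lemma is needed only to define the Sobolev spaces.
Its proof is the standard one (compare \cite{Cap} and \cite[Proposition 1.4]{AFP}),
localised so as to include $p=1$.

\begin{lemm}
The operator $\nabla:\cC\to L^p(\mu;X)$ is closable in $L^p$ for every
$p\in[1,\infty)$.
\end{lemm}

\begin{proof}
As $\mu$ is finite, we may take $p=1$. Let $f_k\in\cC$, with $f_k\to0$ and
$\nabla f_k\to F$ in $L^1$. Let $O\subseteq\Om$ be an open ball on which $U$ is
bounded, so that $\mu$ and $\gamma$ are comparable on $O$. If $\zeta$ is Lipschitz
with support in $O$, integration by parts along $v_i$ gives
\[
\int_O\zeta\gen{F,v_i}\,d\gamma
=\lim_{k\to\infty}b_i\int_Of_k
\big(\lambda_i^{-1}\gen{x,v_i}\zeta-\partial_{v_i}\zeta\big)\,d\gamma=0 .
\]
The indicator of any open subset of $O$ is a bounded pointwise limit of such
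functions $\zeta$. Hence $F=0$ a.e. in $O$, and countably many such balls cover
$\Om$.
\end{proof}

We denote the closure again by $\nabla$, and its domain by
$D^{1,p}=D^{1,p}(\Om,\nu)$. The gradients obtained for different $p$ are consistent,
being restrictions of the one for $p=1$. In \cite{AFP} the test functions have
$\tilde f\in C_b^\infty(\R^N)$ and $a_j\in H$. This gives the same spaces: mollify
$\tilde f$, approximate each $a_j$ by elements of $H$, and use dominated
convergence. By approximation from $\cC$, the chain rule and the product rule hold
for bounded elements of $D^{1,2}$. The chain rule also holds for all elements if the
outer function is smooth with bounded derivative.

Let $L$ be the non-positive self-adjoint operator in $L^2$ associated with the
closed form $\cE$ on $D^{1,2}$. We put $T_\Om(t)=e^{tL}$ and
$R_\alpha=(\alpha-L)^{-1}$ for $\alpha>0$. By the chain rule $\cE$ is a Dirichlet
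form, so $T_\Om(t)$ and $\alpha R_\alpha$ preserve the inequalities $0\le f\le1$
\cite[Theorem 1.4.1]{FOT}. Since $L1=0$, they also preserve constants and the
integral with respect to $\mu$. Consequently $T_\Om(t)$ extends to a positive
contraction of every $L^p$ and satisfies the inequalities of Jensen and
Cauchy--Schwarz a.e.

Finally, $R_\alpha$ is bounded from $L^2$ to $D^{1,2}$, and $u=R_\alpha g$ is
characterised by $\cE(u,h)+\int(\alpha u-g)h\,d\mu=0$ for all $h\in D^{1,2}$. If we
set
\[
J_{\alpha,g}(h;\mu)=\int\Big(|\nabla h|^2+\alpha\big(h-g/\alpha\big)^2\Big)d\mu,
\]
then expanding the squares gives
\begin{equation}\label{gap}
J_{\alpha,g}(h;\mu)-J_{\alpha,g}(u;\mu)
=\int\big(|\nabla(h-u)|^2+\alpha(h-u)^2\big)d\mu,\qquad h\in D^{1,2}.
\end{equation}
We use the notation $J_{\alpha,g}$ also for other measures, with $D$ in place of
$\nabla$ when the measure lives on $\R^N$.

\section{Approximation of the resolvent}\label{approx}

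We first prove \eqref{intro-res} for a smooth potential in $\R^N$. Then we show that
the resolvents of $L$ are limits of such finite dimensional resolvents.

\subsection{An elliptic equation in $\R^N$}

Let $\Psi\in C^\infty(\R^N)$ satisfy $D^2\Psi\ge\kappa I$. Consider the finite
measure $m=e^{-\Psi}d\xi$ and the operator $\cL=\Delta-\gen{D\Psi,D\,\cdot\,}$. Let
$D^{1,2}(m)$ be the Hilbert space of all $h\in W^{1,2}_{\rm loc}(\R^N)$ with
$h,|Dh|\in L^2(m)$. By cutting off and mollifying, $C_c^\infty(\R^N)$ is dense in it.
For $g\in L^2(m)$ we denote by $r_\alpha g$ the minimiser of
$J_{\alpha,g}(\,\cdot\,;m)$ in $D^{1,2}(m)$. It is a weak solution of
$(\alpha-\cL)u=g$.

\begin{lemm}\label{finite}
Let $\alpha>0$ and let $f\in C^\infty(\R^N)$ be bounded with bounded gradient. Then
$u=r_\alpha f$ is smooth and
\[
|Du|\le r_{\alpha+\kappa}|Df|\quad m\text{-a.e.},\qquad
\alpha\|u\|_\infty\le\|f\|_\infty,\qquad\alpha\|Du\|_\infty\le\|Df\|_\infty .
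\]
\end{lemm}

\begin{proof}
\emph{Step 1.} We show that if $c>0$ and $z\in W^{1,2}_{\rm loc}(\R^N)\cap L^2(m)$
satisfies $(c-\cL)z\le0$ weakly, then $z\le0$. Take $\chi\in C_c^\infty(\R^N)$ and
test the inequality with $\chi^2z^+$. Since
$\gen{Dz,D(\chi^2z^+)}=|D(\chi z^+)|^2-(z^+)^2|D\chi|^2$, we get
\[
c\int(\chi z^+)^2\,dm\le\int(z^+)^2|D\chi|^2\,dm .
\]
Choosing $\chi=\chi_0(\cdot/R)$ with $\chi_0(0)=1$ and letting $R\to\infty$ gives
$z^+=0$.

\emph{Step 2.} Weak solutions of an elliptic equation with smooth coefficients and
smooth right-hand side are smooth \cite[Section 6.3.1]{Eva}. We may therefore
differentiate $(\alpha-\cL)u=f$, which gives
\begin{equation}\label{diff}
\alpha Du+D^2\Psi\,Du-\cL Du=Df,
\end{equation}
where $\cL$ acts on each component. For $\eps>0$ let
$\eta(y)=\sqrt{|y|^2+\eps^2}-\eps$, $y\in\R^N$, and let $q=\eta(Du)$. Then
$0\le q\le|Du|$, so $q\in L^2(m)$. The vector $\vartheta=(D\eta)(Du)$ is a
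non-negative multiple of $Du$, and $|\vartheta|\le1$. Since $\eta$ is convex and
$\eta(0)=0$,
\[
\gen{\vartheta,Du}\ge q,\qquad
\cL q=\gen{\vartheta,\cL Du}+\sum_{j=1}^N\gen{(D^2\eta)(Du)D_jDu,D_jDu}
\ge\gen{\vartheta,\cL Du}.
\]
Taking the inner product of \eqref{diff} with $\vartheta$ we obtain
\[
(\alpha+\kappa-\cL)q\le|Df| .
\]
Step 1, applied to $z=q-r_{\alpha+\kappa}|Df|$, yields $q\le r_{\alpha+\kappa}|Df|$,
and the first assertion follows as $\eps\to0$. For the other two, apply Step 1 to
$\pm u-\|f\|_\infty/\alpha$ and to $q-\|Df\|_\infty/(\alpha+\kappa)$.
\end{proof}

\subsection{From finite to infinite dimension}

The convexity of $U$ and $\Om$ enters through the following lemma.

\begin{lemm}\label{outer}
There are functions $V_n$ on $X$, each a smooth convex function of finitely many
continuous linear functionals, such that the finite measures $\mu_n=e^{-V_n}\gamma$
satisfy $\mu_n\ge\mu$ and $\mu_n(X)\to\mu(X)$.
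\end{lemm}

\begin{proof}
Let $V=U$ on $\overline\Om$ and $V=+\infty$ elsewhere, so that $\mu=e^{-V}\gamma$.
Being convex and lower semicontinuous, $V$ is the supremum of its continuous affine
minorants $\ell$, by the Hahn--Banach theorem. The open sets
$\{(x,r):r<\ell(x)\}$ cover the subset $\{(x,r):r<V(x)\}$ of the separable space
$X\times\R$, so countably many of them do. Thus $V=\sup_k\ell_k$. Put
\[
V_n=\frac1n\log\Big(\frac1n\sum_{k=1}^ne^{n\ell_k}\Big).
\]
This is a smooth convex function of $\ell_1,\dots,\ell_n$, and
\[
\max_{k\le n}\ell_k-\frac{\log n}{n}\le V_n\le V .
\]
Hence $V_n\to V$ pointwise and $e^{-V}\le e^{-V_n}\le e^{1-\ell_1}\in L^1(\gamma)$.
Dominated convergence concludes the proof.
\end{proof}

\begin{prop}\label{key}
Let $f\in\cC$ and $\alpha>0$. For $\delta>0$ there are $u_\delta\in\cC$ and
$w_\delta\in D^{1,2}$ such that
\begin{equation}\label{bounds}
|\nabla u_\delta|\le w_\delta\ \text{ a.e.},\qquad
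\alpha\|u_\delta\|_\infty\le\|f\|_\infty,\qquad
\alpha\|\nabla u_\delta\|_\infty\le\|\nabla f\|_\infty,
\end{equation}
and $u_\delta\to R_\alpha f$, $w_\delta\to R_{\alpha+\kappa}|\nabla f|$ in $D^{1,2}$
as $\delta\to0$.
\end{prop}

\begin{proof}
Write $g=|\nabla f|$, $u=R_\alpha f$ and $w=R_{\alpha+\kappa}g$. Since $\cC$ is
dense in $D^{1,2}$, there are $\varphi,\psi\in\cC$ such that
\begin{equation}\label{choice}
J_{\alpha,f}(\varphi;\sigma)<J_{\alpha,f}(u;\mu)+\delta,\qquad
J_{\alpha+\kappa,g}(\psi;\sigma)<J_{\alpha+\kappa,g}(w;\mu)+\delta
\end{equation}
for $\sigma=\mu$. The integrands on the left are bounded on $X$. By Lemma
\ref{outer} we can therefore fix $n$ so that \eqref{choice} holds for
$\sigma=\mu_n$.

The functions $f,\varphi,\psi,V_n$ depend on finitely many functionals
$\gen{\cdot,a}$. As $B$ is injective, the span of these vectors $a$ has a basis
$a_1,\dots,a_N$ for which $Ba_1,\dots,Ba_N$ are orthonormal. Our four functions
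factor through the surjection $\pi x=(\gen{x,a_1},\dots,\gen{x,a_N})$, and we write
$f=\tilde f\circ\pi$, and so on. The image of $\gamma$ under $\pi$ is a centred
Gaussian measure whose covariance $C$ satisfies
\[
0<\gen{C\xi,\xi}=\gen{Q_\infty a,a}\le\kappa^{-1}|Ba|^2=\kappa^{-1}|\xi|^2,
\qquad a=\sum_j\xi_ja_j,\quad\xi\ne0 .
\]
So the image $m$ of $\mu_n$ has density $e^{-\Psi}$, where
$\Psi(\xi)=\frac12\gen{C^{-1}\xi,\xi}+\tilde V_n(\xi)+\text{const}$ is smooth and
$D^2\Psi\ge\kappa I$. Moreover
\begin{equation}\label{lift}
\tilde h\circ\pi\in D^{1,2}\quad\text{and}\quad
|\nabla(\tilde h\circ\pi)|=|D\tilde h|\circ\pi
\qquad\text{for every }\tilde h\in D^{1,2}(m).
\end{equation}
Indeed, if $\tilde h$ is smooth and bounded with bounded gradient, then
$\nabla(\tilde h\circ\pi)=\sum_j(D_j\tilde h\circ\pi)Ba_j$ everywhere. The general
case follows by density, because $\mu\circ\pi^{-1}\le m$.

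Define
\[
u_\delta=(r_\alpha\tilde f)\circ\pi,\qquad
w_\delta=(r_{\alpha+\kappa}|D\tilde f|)\circ\pi .
\]
Lemma \ref{finite} and \eqref{lift} give $u_\delta\in\cC$ and \eqref{bounds}. Using
in turn $\mu\circ\pi^{-1}\le m$, the minimality of $r_\alpha\tilde f$ and
\eqref{choice}, we find
\begin{equation}\label{chain}
\begin{split}
J_{\alpha,f}(u_\delta;\mu)\le J_{\alpha,\tilde f}(r_\alpha\tilde f;m)
&\le J_{\alpha,\tilde f}(\tilde\varphi;m)\\
&=J_{\alpha,f}(\varphi;\mu_n)<J_{\alpha,f}(u;\mu)+\delta .
\end{split}
\end{equation}
By \eqref{gap}, $u_\delta\to u$ in $D^{1,2}$. Since $g=|D\tilde f|\circ\pi$, the
same chain with $(\alpha+\kappa,g,\psi)$ in place of $(\alpha,f,\varphi)$ shows that
$w_\delta\to w$ in $D^{1,2}$.
\end{proof}

\section{Pointwise estimates for the semigroup}\label{grad}

We can now prove the main result.

\begin{thm}\label{main}
Let $p\in[1,\infty)$, $f\in D^{1,p}(\Om,\nu)$ and $t>0$. Then
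$T_\Om(t)f\in D^{1,p}(\Om,\nu)$ and
\begin{equation}\label{point}
|\nabla T_\Om(t)f|^p\le e^{-p\kappa t}\,T_\Om(t)|\nabla f|^p
\qquad\nu\text{-a.e. in }\Om .
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1.} Letting $\delta\to0$ in Proposition \ref{key} we get
$|\nabla R_\alpha f|\le R_{\alpha+\kappa}|\nabla f|$ for $f\in\cC$. Both sides are
continuous maps of $f\in D^{1,2}$ into $L^2$, so the inequality holds for all
$f\in D^{1,2}$. Since $R_{\alpha+\kappa}$ preserves positivity, it can be iterated.
With $\alpha=k/t$ we obtain
\[
\Big|\nabla\Big(1-\frac tkL\Big)^{-k}f\Big|
\le\Big(1-\frac tk(L-\kappa)\Big)^{-k}|\nabla f|,\qquad k\in\N .
\]
As $k\to\infty$, $(1+ts/k)^{-k}\to e^{-ts}$ boundedly for $s\ge0$. By the spectral
theorem, $(1-\frac tkL)^{-k}f\to T_\Om(t)f$ in $D^{1,2}=D((-L)^{1/2})$, and the
right-hand side tends to $e^{-\kappa t}T_\Om(t)|\nabla f|$ in $L^2$. Hence
\begin{equation}\label{one}
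|\nabla T_\Om(t)f|\le e^{-\kappa t}\,T_\Om(t)|\nabla f|,\qquad f\in D^{1,2}.
\end{equation}
By Jensen's inequality, \eqref{point} holds for every $f\in\cC$ and every $p$.

\emph{Step 2.} We check that $T_\Om(t)\cC\subseteq D^{1,p}$. Let $\cK$ be the
closure in $D^{1,2}$ of the set of $f\in\cC$ with $\|f\|_\infty\le1$ and
$\|\nabla f\|_\infty\le1$. A uniformly bounded sequence which converges in $L^2$
converges in $L^p$, so $\cK\subseteq D^{1,p}$. Proposition \ref{key} and the
continuity of $R_\alpha$ give $\alpha R_\alpha\cK\subseteq\cK$. The convergence in
Step 1 then gives $T_\Om(t)\cK\subseteq\cK$, and every element of $\cC$ is a
multiple of an element of $\cK$.

\emph{Step 3.} Let $f_k\in\cC$ converge to $f$ in $D^{1,p}$. Integrating
\eqref{point} for $f_k-f_j$ shows that $(T_\Om(t)f_k)$ is a Cauchy sequence in
$D^{1,p}$, and its limit is $T_\Om(t)f$. Both sides of \eqref{point} for $f_k$
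therefore converge in $L^1$ to the corresponding sides for $f$.
\end{proof}

\begin{rmk}\label{rates}
For the two choices in \eqref{cases}, with $T_\Om(t)$ the semigroup of the
corresponding form, Theorem \ref{main} reads
\[
|D_HT_\Om(t)f|_H^p\le e^{-pt}\,T_\Om(t)|D_Hf|_H^p,\qquad
|DT_\Om(t)f|^p\le e^{-p\lambda_1^{-1}t}\,T_\Om(t)|Df|^p .
\]
Neither rate can be improved. Take $\Om=X$, $U=0$ and $f(x)=\gen{x,v_1}$. Then
$\nabla f=b_1v_1$, and integration by parts gives
$\cE(f,h)=b_1^2\lambda_1^{-1}\int fh\,d\gamma$ for $h\in\cC$. Hence
$T_\Om(t)f=e^{-b_1^2t/\lambda_1}f$, and both estimates are equalities. In
particular, for the Malliavin gradient the rate $\lambda_1^{-1}$ is valid for all
$U$ and $\Om$ if and only if $\lambda_1\ge1$.
\end{rmk}

We end with the estimate of \cite[Theorem 3.3]{AFP}. The interpolation along the
semigroup used there is classical (see \cite{BGL}). We run it in weak form, so that
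no further approximation of $T_\Om(t)$ is needed.

\begin{thm}
Let $p\in(1,\infty)$, $q=\min\{p,2\}$, $f\in L^p(\Om,\nu)$ and $t>0$. Then
$T_\Om(t)f\in D^{1,p}(\Om,\nu)$ and
\begin{equation}\label{smooth}
|\nabla T_\Om(t)f|^p\le\big(q(q-1)t\big)^{-p/2}\,T_\Om(t)|f|^p
\qquad\nu\text{-a.e. in }\Om .
\end{equation}
\end{thm}

\begin{proof}
By Steps 2 and 3 of the previous proof, with $f_k\to f$ in $L^p$, it suffices to
consider $f\in\cC$. By Jensen's inequality we may assume $p\le2$. Fix $\eps>0$ and
set $\Phi(r)=(r^2+\eps)^{p/2}$ and $\theta=2/p-1\in[0,1)$. Then
$\Phi''\ge p(p-1)\Phi^{-\theta}$. Let $0\le g\in L^\infty$ and put
\[
u_s=T_\Om(t-s)f,\qquad g_s=T_\Om(s)g,\qquad h=T_\Om(t)\Phi(f),\qquad
G(s)=\int\Phi(u_s)g_s\,d\mu .
\]
The functions $u_s$ and $g_s$ are uniformly bounded. As $L^2$-valued maps they are
continuous on $[0,t]$, and on $(0,t)$ they are differentiable with values in $D(L)$.
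Hence $G$ is continuous on $[0,t]$, and for $0<s<t$
\[
G'(s)=\cE\big(u_s,\Phi'(u_s)g_s\big)-\cE\big(\Phi(u_s),g_s\big)
=\int g\,T_\Om(s)\big(\Phi''(u_s)|\nabla u_s|^2\big)\,d\mu .
\]
Jensen's inequality, used twice, gives
$T_\Om(s)(\Phi(u_s)^\theta)\le(T_\Om(s)\Phi(u_s))^\theta\le h^\theta$. By
\eqref{one} and the Cauchy--Schwarz inequality,
\[
|\nabla T_\Om(t)f|^2\le\big(T_\Om(s)|\nabla u_s|\big)^2
\le\frac{h^\theta}{p(p-1)}\,T_\Om(s)\big(\Phi''(u_s)|\nabla u_s|^2\big).
\]
Therefore
\[
p(p-1)t\int g\,h^{-\theta}|\nabla T_\Om(t)f|^2\,d\mu
\le G(t)-G(0)\le\int gh\,d\mu .
\]
As $g$ is arbitrary, $p(p-1)t\,|\nabla T_\Om(t)f|^2\le h^{2/p}$ a.e. Letting
$\eps\to0$ gives \eqref{smooth}.
\end{proof}

\end{document}
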